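\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\title{Limits of Tree-Semilattices via Heavy Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantifier-free convergence extends left convergence of graphs to structures with function symbols. Charbit, Hosseini and Ossona de Mendez proved that the limits of finite weighted colored tree-semilattices are exactly the Borel ones, by means of a regularity lemma and an inverse limit construction. We give a short proof of this characterization. Heavy paths embed all finite tree-semilattices in one explicit tree of words, so that only a weak limit of measures remains to be taken. In particular, a single Borel tree-semilattice carries all the limits. We also recover the description of the limits of $m$-partite cographs.
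\end{abstract}

\maketitle

\section{Introduction}

A sequence of graphs is \emph{left-convergent} if the density of each fixed graph converges along it, and its limit can then be represented by a graphon \cite{LS}. Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} extended this notion of convergence to arbitrary structures. For a structure $\bS$ with a probability measure $\mu$ on its domain $S$, and a quantifier-free formula $\phi$ with $p$ free variables, the \emph{Stone pairing} is
$$
\langle\phi,(\bS,\mu)\rangle=\mu^{\otimes p}\bigl(\{\bar v\in S^p:\ \bS\models\phi(\bar v)\}\bigr).
$$
A sequence $(\bS_n,\mu_n)$ is \emph{QF-convergent} if $\langle\phi,(\bS_n,\mu_n)\rangle$ converges for every such $\phi$. It has \emph{limit} $(\bS,\mu)$ if these numbers tend to $\langle\phi,(\bS,\mu)\rangle$.

Even for graphs, a QF-convergent sequence need not have a Borel structure as its limit. Charbit, Hosseini and Ossona de Mendez \cite{CHO} showed that it does for tree-semilattices, which in the finite case are rooted trees with the nearest common ancestor operation. Their proof partitions each tree into boundedly many parts of four kinds, refines these partitions, and attaches a reduced tree to each of them. The reduced trees are arranged in an inverse system, and a meet operation is then constructed on the inverse limit. We know of no other proof of their theorem.

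Related representation theorems exist for other ways of sampling from a tree. Forman, Haulk and Pitman \cite{FHP} and Forman \cite{Forman} represent exchangeable hierarchies by weighted real trees. L\"ohr and Winter \cite{LW} prove compactness for binary algebraic measure trees. Elek and Tardos \cite{ET} use ultraproducts to describe the limits of finite trees when distances are sampled. The samples in these works do not record colors of common ancestors, and we use none of their results.

In this paper the limit structure is fixed in advance, and only its measure depends on the sequence. Each finite tree is decomposed once, into paths, and is embedded exactly in this structure. No regularity lemma, reduction or inverse system is needed, and the only outside tools are basic properties of weak convergence.

Several ingredients are borrowed. Our tree of words is a colored, order-theoretic version of Aldous's line-breaking coordinates \cite{Aldous}, which are also used in \cite{FHP,Forman}. Measuring the height of a vertex by the mass outside its subtree is the normalization of \cite{Forman}. Heavy paths are due to Sleator and Tarjan \cite{ST}, and they are used to compute common ancestors from vertex labels in \cite{AGKR}. Ranking pieces by mass and treating the small ones as dust goes back to Kingman \cite{Kingman}; see \cite{Zhang} for a recursive version on rooted trees, and \cite[Section~2]{ET} for the device of attaching a continuum of branches to each point. For the converse direction we keep the two constructions of \cite{CHO}, sampling and substitution of chains, and only shorten their analysis.

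\section{Statement of the Results}

A \emph{tree-semilattice} is a meet-semilattice $\bT=(T,\wedge)$ in which the elements below any given element form a chain; here $x\leq y$ means $x\wedge y=x$. We fix a finite non-empty set $C$ of colors, and all our tree-semilattices are \emph{colored} by a map $c:T\to C$. This amounts to allowing finitely many unary relations. We call $\bT$ \emph{Borel} if $T$ is a standard Borel space and $\wedge$ and $c$ are Borel maps. It is \emph{weighted} if it comes with a Borel probability measure, \emph{atomless} if this measure has no atom, and \emph{uniform} if $T$ is finite and the measure is uniform.

We prove the four assertions that make up the main result of \cite{CHO}:
\begin{itemize}
\item each QF-convergent sequence of finite weighted tree-semilattices has a weighted Borel tree-semilattice as a limit (Theorem~\ref{thm:limit});
\item this limit is atomless if the terms are uniform and their orders tend to infinity (Corollary~\ref{cor:atomless});
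\item each weighted Borel tree-semilattice is a limit of finite weighted ones (Theorem~\ref{thm:sample});
\item each atomless Borel tree-semilattice is a limit of uniform ones (Theorem~\ref{thm:uniform}).
\end{itemize}
The condition on the orders is implicit in \cite{CHO}, and it is necessary by~\eqref{eq:atoms} below. Theorem~\ref{thm:limit} gives slightly more than the first assertion, since the Borel tree-semilattice it provides depends only on $C$. The limits of $m$-partite cographs are derived in Corollary~\ref{cor:cographs}.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $[p]=\{1,\dots,p\}$, and we let $\Nb=\N\cup\{\infty\}$ have its usual order and compact topology. A finite tree-semilattice is viewed as a tree growing upwards from its least element, and $T_v=\{u\in T: u\geq v\}$.

For a tuple $(x^1,\dots,x^p)$ in a tree-semilattice and $\emptyset\neq I\subseteq[p]$, put $x^I=\bigwedge_{a\in I}x^a$. The \emph{type} of the tuple records the color of each $x^I$ and which equalities $x^I=x^J$ hold. Every term reduces to some $x^I$, so tuples of the same type satisfy the same quantifier-free formulas. Atoms are detected by a Stone pairing, as
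\begin{equation}\label{eq:atoms}
\langle x=y,(\bT,\mu)\rangle=\sum_{v\in T}\mu(\{v\})^2 .
\end{equation}
For a uniform tree-semilattice this number is $1/|T|$.

We use the following standard facts \cite[Sections 2 and 5]{Bill}. Every sequence of Borel probability measures on a compact metrizable space $K$ has a weakly convergent subsequence. If $\nu_n\to\nu$ weakly, then $\nu_n^{\otimes p}\to\nu^{\otimes p}$ weakly, and hence
\begin{equation}\label{eq:port}
\limsup_{n\to\infty}\nu_n^{\otimes p}(G)\leq\nu^{\otimes p}(G)\qquad\text{for every closed }G\subseteq K^p.
\end{equation}

\section{Sampling and Finite Approximations}

Let $(\bT,\mu)$ be a weighted Borel tree-semilattice, and let $X^1,X^2,\dots$ be independent with law $\mu$. The substructure $\bS_N$ generated by $X^1,\dots,X^N$ has fewer than $2^N$ elements. We give it the empirical measure $\mu_N=\frac1N\sum_{j\leq N}\delta_{X^j}$.

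\begin{theorem}\label{thm:sample}
Almost surely, the finite weighted tree-semilattices $(\bS_{n^2},\mu_{n^2})$ have limit $(\bT,\mu)$.
\end{theorem}

\begin{proof}
Let $\phi$ be quantifier-free with $p$ free variables. The difference $Z_N=\langle\phi,(\bS_N,\mu_N)\rangle-\langle\phi,(\bT,\mu)\rangle$ is the average over $\mathbf j\in[N]^p$ of
$$
\xi_{\mathbf j}=\mathbf 1\bigl[\bT\models\phi(X^{j_1},\dots,X^{j_p})\bigr]-\langle\phi,(\bT,\mu)\rangle .
$$
We have $|\xi_{\mathbf j}|\leq1$, and $\mathbb E\,\xi_{\mathbf i}\xi_{\mathbf j}=0$ when the $2p$ indices are distinct. Thus $\mathbb E Z_N^2\leq\binom{2p}{2}/N$. So $\sum_n Z_{n^2}^2$ has finite expectation, and $Z_{n^2}\to0$ almost surely. There are only countably many formulas.
\end{proof}

\begin{theorem}\label{thm:uniform}
If $\mu$ is atomless, then $(\bT,\mu)$ is a limit of uniform tree-semilattices.
\end{theorem}

\begin{proof}
By independence and the absence of atoms, almost surely
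\begin{equation}\label{eq:generic}
X^j\neq X^J\qquad\text{for all finite non-empty $J\subseteq\N$ and all $j\notin J$.}
\end{equation}
Fix an outcome satisfying \eqref{eq:generic} and the conclusion of Theorem~\ref{thm:sample}. In $\bS_N$, replace each of the distinct vertices $X^1,\dots,X^N$ by a chain of $2^N$ vertices of its color, with the father attached to the bottom and the children to the top. Call these chains $Q_1,\dots,Q_N$, and give the resulting tree $\bS'_N$ the uniform measure $\mu'_N$. Contracting the chains is a color-preserving homomorphism $\pi:\bS_N'\to\bS_N$, and $\pi(u)<\pi(v)$ implies $u<v$.

Let $y^a\in Q_{j_a}$ for $a\in[p]$, with $j_1,\dots,j_p$ distinct. If $y^I\in Q_j$, then $X^j=\bigwedge_{a\in I}X^{j_a}$. By \eqref{eq:generic}, $j=j_a$ for some $a\in I$, and $X^{j_a}<X^{j_b}$ for the other $b\in I$; hence $y^I=y^a$. So each $Q_j$ contains at most one element of the form $y^I$, and $\pi$ is injective on the set of these elements. Therefore $(y^1,\dots,y^p)$ and $(X^{j_1},\dots,X^{j_p})$ have the same type.

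A uniform vertex of $\bS'_N$ misses all the chains with probability at most $1/N$, and otherwise the index of its chain is uniform in $[N]$. So for every quantifier-free $\phi$ with $p$ free variables,
$$
\bigl|\langle\phi,(\bS'_N,\mu'_N)\rangle-\langle\phi,(\bS_N,\mu_N)\rangle\bigr|\leq\frac pN+\binom p2\frac1N .
$$
Thus $(\bS'_{n^2},\mu'_{n^2})$ has limit $(\bT,\mu)$.
\end{proof}

\section{Limits of Tree-Semilattices}

We cut a finite tree into paths, and describe a vertex by the word that tells how far its ancestors climb along each path. For independent random vertices, the meets can with high probability be read from boundedly many letters, and this reading is stable under small changes of the letters. It therefore survives a weak limit.

\subsection{Partitions into Paths}

The \emph{mass} of a vertex $v$ of a finite weighted tree-semilattice $(\bT,\mu)$ is $\rho(v)=\mu(T_v)$.

\begin{lemma}\label{lem:paths}
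The set $T$ can be partitioned into upward paths $P_1,\dots,P_r$ so that, for each $i$, the set $P_1\cup\dots\cup P_i$ is closed downwards and the least vertex $b_i$ of $P_i$ has mass at most $1/i$.
\end{lemma}

\begin{proof}
Among the minimal vertices not covered by $P_1,\dots,P_{i-1}$, let $b_i$ be one of greatest mass. Let $P_i$ run from $b_i$ to a leaf, always moving to a child of greatest mass. The covered set remains closed downwards, and $\rho(b_1)\geq\rho(b_2)\geq\cdots$.

Fix $i$. For $j\leq i$, let $v_j$ be the highest vertex of $P_j$ of mass at least $\rho(b_i)$. By the choice of $P_j$, all children of $v_j$ have mass less than $\rho(b_i)$. Hence $v_1,\dots,v_i$ are pairwise incomparable. The sets $T_{v_j}$ are then disjoint, and $i\rho(b_i)\leq1$.
\end{proof}

\subsection{Words}

Our alphabet is the compact space
$$
\Sigma=\{0\}\sqcup\bigl([1,2]\times C\bigr).
$$
The letter $(t,\gamma)$ has \emph{height} $h(t,\gamma)=t$ and color $\gamma$, and $h(0)=0$. A \emph{word} is an element $x=(x_1,x_2,\dots,x_\infty)$ of $U=\Sigma^{\Nb}$. Its \emph{length} is $|x|=\sup\{i:x_i\neq0\}$, with $\sup\emptyset=0$. Its color is that of its last non-zero letter if there is such a letter, and is a fixed color otherwise.

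At every position, $0$ is the least letter. At finite positions the other letters are ordered lexicographically, using a fixed linear order on $C$. At position $\infty$ they are pairwise incomparable. So the letters form a chain at each finite position, and a star at position $\infty$.

\begin{definition}
A word $x$ is a \emph{prefix} of $y$ if there is a position $i\in\Nb$, called a \emph{cut}, such that
$$
x_j=y_j\ \text{ for }j<i,\qquad x_i\leq y_i,\qquad x_j=0\ \text{ for }j>i .
$$
\end{definition}

\begin{lemma}\label{lem:words}
The prefix relation makes $U$ into a Borel tree-semilattice $\bU$. If $x$ and $y$ first differ at position $i$, then
\begin{equation}\label{eq:meet}
(x\wedge y)_j=\begin{cases}x_j\wedge y_j&\text{if }j\leq i,\\ 0&\text{if }j>i.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The relation is reflexive (cut at $\infty$) and transitive (take the smaller cut). It is antisymmetric because a prefix of $y$ is letterwise at most $y$. Of two prefixes of $y$ with different cuts, the one with the smaller cut is a prefix of the other. Two prefixes of $y$ with the same cut $i$ are comparable because the letters below $y_i$ form a chain.

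The word in \eqref{eq:meet} is a prefix of both $x$ and $y$. Any common prefix is letterwise at most $x$ and $y$, and since $x_i\neq y_i$, one of its two cuts is at most $i$. So it is a prefix of the word in \eqref{eq:meet}. Finally, $\wedge$ and $c$ are Borel, as each is given by Borel expressions on countably many Borel pieces.
\end{proof}

\begin{definition}
Let $k\in\N$. A tuple of words $(x^1,\dots,x^p)$ is \emph{$k$-split} if $|x^a\wedge x^b|\leq k$ whenever $a\neq b$. Its \emph{$k$-pattern} records
\begin{itemize}
\item for each $i\leq k$, the relative order of $0,x^1_i,\dots,x^p_i$, including ties, and the color of each non-zero letter among them;
\item for each $a$, the color of $x^a$ and whether $|x^a|\leq k$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:pattern}
The type of a $k$-split tuple is determined by its $k$-pattern.
\end{lemma}

\begin{proof}
By \eqref{eq:meet}, the first $k$ letters of a meet are found by comparing the first $k$ letters of its arguments, position by position. So by induction on $|I|$, the pattern tells us for each $i\leq k$ which of $0,x^1_i,\dots,x^p_i$ are equal to $x^I_i$. If $|I|\geq2$, all later letters of $x^I$ vanish. Hence for every $I$, singletons included, the pattern determines the color of $x^I$ and whether $|x^I|\leq k$.

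If $I\neq J$ and $x^I=x^J$, then both equal $x^{I\cup J}$, which has length at most $k$. Thus, for $I\neq J$, the equality $x^I=x^J$ holds exactly when both words have length at most $k$ and their first $k$ letters agree. The pattern determines this too.
\end{proof}

\subsection{Embeddings}

\begin{lemma}\label{lem:embed}
Let $(\bT,\mu)$ be a finite weighted tree-semilattice in which every vertex has positive measure. There is a color-preserving embedding $e:\bT\to\bU$, whose values have finite positive length, such that independent words $X,Y$ with law $\mu\circ e^{-1}$ satisfy, for all $i\in\N$ and $0<\delta\leq1$,
\begin{gather}
\Pr(X_i\neq0)\leq1/i,\label{eq:tail}\\
\Pr\bigl(X_i\neq Y_i\text{ and }|h(X_i)-h(Y_i)|<\delta\bigr)\leq2\delta.\label{eq:gap}
\end{gather}
\end{lemma}

\begin{proof}
Take the paths of Lemma~\ref{lem:paths}, and put $P_i=\emptyset$ for $r<i\leq\infty$. The letter $\lambda(s)=(2-\rho(s),c(s))$ is strictly increasing along each path. Define
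$$
e(v)_i=\max\{\lambda(s):\ s\in P_i,\ s\leq v\},\qquad\text{where }\max\emptyset=0 .
$$
If $v\in P_i$, then $e(v)$ has length $i$ and $e(v)_i=\lambda(v)$. So $e$ is injective and preserves colors.

Let $v\neq v'$, and let $u=v\wedge v'$ lie in $P_i$. The vertices of $P_j$ below $v$ and those below $v'$ form two initial segments of $P_j$, whose intersection consists of those below $u$. Hence $e(u)_j=e(v)_j\wedge e(v')_j$ for every $j$. If $j<i$, a vertex of $P_j$ below $v$ or $v'$ is comparable with $u$, and it is not above $u$ because $P_1\cup\dots\cup P_j$ is closed downwards. It is therefore below $u$, so $e(v)_j=e(u)_j=e(v')_j$. Thus $e(v)$ and $e(v')$ first differ at a position at least $i=|e(u)|$, and \eqref{eq:meet} gives $e(v)\wedge e(v')=e(u)$.

We have $e(v)_i\neq0$ only if $i\leq r$ and $v\in T_{b_i}$, which proves \eqref{eq:tail}. For \eqref{eq:gap}, by symmetry it is enough to show that, given $Y_i$, the event
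$$
X_i<Y_i\quad\text{and}\quad h(Y_i)-h(X_i)<\delta
$$
has probability at most $\delta$. Both letters are non-zero on this event, as $\delta\leq1$. So let $Y_i=\lambda(v)$ with $v\in P_i$, and let $u$ be the lowest vertex of $P_i$ with $\rho(u)-\rho(v)<\delta$. The event says that $\lambda(u)\leq X_i<\lambda(v)$, that is, $e^{-1}(X)\in T_u\setminus T_v$. Its probability is $\rho(u)-\rho(v)<\delta$.
\end{proof}

\subsection{Limits}

\begin{theorem}\label{thm:limit}
Every sequence $(\bT_n,\mu_n)$ of finite weighted tree-semilattices has a subsequence with limit $(\bU,\mu)$, for some Borel probability measure $\mu$ on $U$. In particular, every QF-convergent sequence has a limit of this form.
\end{theorem}

\begin{proof}
Mixing $\mu_n$ with the uniform measure in proportion $1/n$ changes a Stone pairing with $p$ variables by at most $p/n$. So we may assume that all vertices have positive measure. Let $e_n$ be the embedding of $\bT_n$ given by Lemma~\ref{lem:embed}.

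\smallskip\noindent\emph{The measure.}
Length and color are not continuous on $U$, so we record them as extra coordinates. Let $K$ be the set of triples $z=(w,\ell,\gamma)\in\Sigma^{\N}\times\Nb\times C$ such that either $\ell=\infty$, or $w_\ell\in[1,2]\times\{\gamma\}$ and $w_i=0$ for all $i>\ell$. This set is closed, hence compact. For $z\in K$ and $t\in[1,2]$, let $D(z,t)$ be the word that extends $w$ by the letter
$$
D(z,t)_\infty=\begin{cases}0&\text{if }\ell<\infty,\\ (t,\gamma)&\text{if }\ell=\infty.\end{cases}
$$
The map $D$ is Borel, and $D(z,t)$ has length $\ell$ and color $\gamma$.

For $v\in T_n$, let $z_n(v)\in K$ consist of the letters of $e_n(v)$ at finite positions, its length and its color. Then $D(z_n(v),t)=e_n(v)$ for every $t$. Pass to a subsequence along which $\nu_n=\mu_n\circ z_n^{-1}$ converges weakly to some $\nu$. Define $\mu$ as the law of $D(z,t)$, where $z$ has law $\nu$ and $t$ is independent and uniform in $[1,2]$.

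Fix a quantifier-free formula $\phi$ with $p$ free variables. For $\bar z=(z^1,\dots,z^p)\in K^p$, let $f(\bar z)$ be the probability that the words $x^a=D(z^a,t_a)$ satisfy $\phi$, where $t_1,\dots,t_p$ are independent and uniform in $[1,2]$. Then
\begin{equation}\label{eq:int}
\langle\phi,(\bT_n,\mu_n)\rangle=\int f\,{\rm d}\nu_n^{\otimes p},\qquad
\langle\phi,(\bU,\mu)\rangle=\int f\,{\rm d}\nu^{\otimes p}.
\end{equation}

\smallskip\noindent\emph{A large closed set.}
Fix $k\in\N$. Call a pair $w,w'\in\Sigma^\N$ \emph{bad} if
\begin{enumerate}
\item[(a)] for some $i\leq k$ we have $w_i\neq w'_i$ and $|h(w_i)-h(w'_i)|<k^{-2}$, or
\item[(b)] some $i\in\N$ is the first non-zero position after $k$ in both $w$ and $w'$.
\end{enumerate}
Both conditions are open, since $0$ is isolated in $\Sigma$. Under $\nu_n^{\otimes2}$, condition (a) has probability at most $2/k$ by \eqref{eq:gap}. Condition (b) has probability at most $1/k$ by \eqref{eq:tail}, because $w$ determines $i>k$ and we need $w'_i\neq0$. Write $z^a=(w^a,\ell^a,\gamma^a)$, and let $F$ be the set of $\bar z\in K^p$ such that no pair $w^a,w^b$ with $a\neq b$ is bad. Then $F$ is closed, and
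\begin{equation}\label{eq:large}
\nu_n^{\otimes p}(K^p\setminus F)\leq\binom p2\frac3k\leq\frac{2p^2}{k}\qquad\text{for all }n.
\end{equation}

\smallskip\noindent\emph{On $F$, the function $f$ is locally constant with values in $\{0,1\}$.}
Let $\bar z\in F$ and let $t_1,\dots,t_p$ be distinct, as they almost surely are. Then $(x^1,\dots,x^p)$ is $k$-split. Indeed, suppose that $a\neq b$ and that $x^a\wedge x^b$ has a first non-zero position $i$ after $k$. As this word is a prefix of $x^a$ and of $x^b$, position $i$ is the first non-zero position after $k$ in both. If $i<\infty$, then (b) holds. If $i=\infty$, then $x^a_\infty$ and $x^b_\infty$ are the same non-zero letter of the star, so $t_a=t_b$. Both are excluded.

By Lemma~\ref{lem:pattern}, the truth of $\phi(x^1,\dots,x^p)$ depends only on the $k$-pattern, which does not depend on the $t_a$. This pattern is a locally constant function of $\bar z\in F$. For the colors and the conditions $w^a_i=0$ and $\ell^a\leq k$, this is true on all of $K^p$. For $i\leq k$, the failure of (a) makes the condition $w^a_i<w^b_i$ equivalent on $F$ both to $h(w^b_i)-h(w^a_i)>0$ and to $h(w^b_i)-h(w^a_i)\geq k^{-2}$. It is therefore open and closed in $F$.

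\smallskip\noindent\emph{Conclusion.}
The set $G=\{\bar z\in F:f(\bar z)=1\}$ is thus closed, and $f$ vanishes on $F\setminus G$. By \eqref{eq:int}, \eqref{eq:large} and \eqref{eq:port},
$$
\limsup_{n\to\infty}\,\langle\phi,(\bT_n,\mu_n)\rangle
\leq\nu^{\otimes p}(G)+\frac{2p^2}{k}
\leq\langle\phi,(\bU,\mu)\rangle+\frac{2p^2}{k}.
$$
Let $k\to\infty$, and apply the resulting inequality to both $\phi$ and $\neg\phi$. This gives $\langle\phi,(\bT_n,\mu_n)\rangle\to\langle\phi,(\bU,\mu)\rangle$.
\end{proof}

\begin{corollary}\label{cor:atomless}
A QF-convergent sequence of uniform tree-semilattices $\bT_n$ with $|T_n|\to\infty$ has an atomless Borel limit.
\end{corollary}

\begin{proof}
By \eqref{eq:atoms}, the limit $(\bU,\mu)$ satisfies $\sum_x\mu(\{x\})^2=\lim_n 1/|T_n|=0$.
\end{proof}

\begin{remark}
Uniform stars show the purpose of position $\infty$. A typical leaf is encoded by the letter of the root, a long run of zeros, and its own letter. That last letter disappears in the limit, and the map $D$ replaces it by one of a continuum of leaves of the right color.
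\end{remark}

\section{Application: $m$-partite cographs}

Let the color of a vertex $v$ consist of a label $\alpha_v\in[m]$ and a symmetric function $g_v:[m]^2\to\{0,1\}$. Let $\mathsf I(\bT)$ be the graph on $T$ in which distinct vertices $u,v$ are adjacent when $g_{u\wedge v}(\alpha_u,\alpha_v)=1$. The \emph{$m$-partite cographs} of \cite{Ganian} are the graphs induced by $\mathsf I(\bT)$ on the leaves of a finite $\bT$. We give them the uniform measure. The following description of their limits is from \cite{CHO}, as is its derivation by interpretation.

\begin{corollary}\label{cor:cographs}
Every QF-convergent sequence of $m$-partite cographs whose orders tend to infinity has a limit $(\mathsf I(\bT),\mu)$, where $(\bT,\mu)$ is an atomless Borel tree-semilattice. Conversely, every such $(\mathsf I(\bT),\mu)$ is a limit of $m$-partite cographs.
\end{corollary}

\begin{proof}
Adjacency in $\mathsf I(\bT)$ is defined by a quantifier-free formula, so $\mathsf I$ preserves limits. Given the cographs, take trees representing them, with the uniform measure on the leaves. By Theorem~\ref{thm:limit}, a subsequence of these trees has a limit $(\bU,\mu)$, which is atomless by \eqref{eq:atoms}. Since the cographs converge, they have limit $(\mathsf I(\bU),\mu)$.

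Conversely, Theorem~\ref{thm:uniform} gives uniform tree-semilattices $\bT_n$ with limit $(\bT,\mu)$. Each $\mathsf I(\bT_n)$ is an $m$-partite cograph, as one sees by attaching to every vertex of $\bT_n$ a new leaf of the same color.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous, \emph{The continuum random tree III}, Ann. Probab. \textbf{21} (1993), 248--289.

\bibitem{AGKR}
S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe, \emph{Nearest common ancestors: a survey and a new algorithm for a distributed environment}, Theory Comput. Syst. \textbf{37} (2004), 441--456.

\bibitem{Bill}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{CHO}
P.~Charbit, L.~Hosseini, and P.~Ossona~de~Mendez, \emph{Limits of structures and the example of tree-semilattices}, arXiv:1505.03037 (2015).

\bibitem{ET}
G.~Elek and G.~Tardos, \emph{Convergence and limits of finite trees}, arXiv:2001.00905 (2020).

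\bibitem{Forman}
N.~Forman, \emph{Mass-structure of weighted real trees}, arXiv:1801.02700 (2018).

\bibitem{FHP}
N.~Forman, C.~Haulk, and J.~Pitman, \emph{A representation of exchangeable hierarchies by sampling from random real trees}, Probab. Theory Related Fields \textbf{172} (2018), 1--29; arXiv:1101.5619.

\bibitem{Ganian}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, P.~Ossona~de~Mendez, and R.~Ramadurai, \emph{When trees grow low: shrubs and fast ${\rm MSO}_1$}, MFCS 2012, Lecture Notes in Comput. Sci., vol. 7464, Springer, 2012, 419--430.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{The representation of partition structures}, J. London Math. Soc. (2) \textbf{18} (1978), 374--380.

\bibitem{LW}
W.~L\"ohr and A.~Winter, \emph{Spaces of algebraic measure trees and triangulations of the circle}, arXiv:1811.11734 (2018).

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

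\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona~de~Mendez, \emph{A model theory approach to structural limits}, Comment. Math. Univ. Carolin. \textbf{53} (2012), 581--603.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{Zhang}
S.~Zhang, \emph{Recursive paintboxes and the Martin boundary of the Hoffman rooted-tree graph}, arXiv:2609.30135 (2026).

\end{thebibliography}

\end{document}
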